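\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\CC}{\mathbb C}\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\Ql}{\overline{\QQ}_\ell}
\newcommand{\tm}{\mathsf m}\newcommand{\de}{\mathrm d}
\newcommand{\coH}{\mathrm H}\newcommand{\rc}{\mathrm c}
\newcommand{\sL}{\mathscr L}\newcommand{\sH}{\mathscr H}
\newcommand{\sW}{\mathscr W}\newcommand{\sN}{\mathscr N}
\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\Kl}{Kl}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SO}{SO}\DeclareMathOperator{\Hyp}{Hyp}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\ord}{ord}

\title[Monodromy and periods for twisted moments]
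{Monodromy and Periods for Twisted Moments of Kloosterman Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In odd degree, the symmetric power moments of Kloosterman sums and their
quadratic twists belong to one family, indexed by all multiplicative characters.
We show that this family has full special orthogonal monodromy in every odd
degree $k\geq5$, and we deduce a Sato--Tate law. In degree five we express the
moments through a hypergeometric sum. In degrees four and six we prove Deligne's
conjecture for the quadratic twists, in the exact form predicted by Lim, Tu and Yu.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The moments}
Let $p$ be an odd prime and $\psi$ a nontrivial additive character of $\FF_p$.
For a character $\chi$ of $\FF_p^\times$ and $a\in\FF_p^\times$, write
\[ \Kl(\chi;a)=\sum_{xy=a}\chi(x/y)\psi(x+y)=-(\alpha_a+\beta_a),
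\qquad \alpha_a\beta_a=p. \]
The \emph{moment of degree $k$ twisted by $\chi$} is the real number
\[ \tm_k(p;\chi)=\sum_{a\in\FF_p^\times}\sum_{i=0}^k\alpha_a^{k-i}\beta_a^i. \]
Sums of this kind were considered by Evans \cite{Evans}, who related the case
$k=3$ to hypergeometric sums ${}_3F_2(1/4)$. For $\chi=1$ we get the classical
moments. The quadratic character $\kappa_2$ satisfies
$\Kl(\kappa_2;a)=\kappa_2(a)\Kl(1;a)$, so for odd $k$ it gives the twisted
moments of Lim, Tu and Yu \cite{LTY}.

\subsubsection*{Galois representations}
Yun \cite{Yun} and Fres\'an, Sabbah and Yu \cite{FSY} attached Galois
representations to the classical moments. In \cite{LTY} the same is done for the
quadratic twists of every degree, whose motives we denote by $\mathsf M_k$. For
odd $k$ all these representations are orthogonal. This is what lies behind Evans's
formula, proved in \cite{LTY}, for $\tm_5(p;\kappa_2)$ in terms of the square of
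a Hecke eigenvalue. The appendix of \cite{LTY} also writes this moment as a
double sum of values of a ${}_3F_2$.

\subsubsection*{Periods}
The archimedean counterpart of $\Kl(\chi;a)$ is the Bessel function $K_\nu$, and
the periods of $\mathsf M_k$ are integrals of products of $I_0$ and $K_0$
\cite{Chuang}. Deligne's conjecture relates them to critical $L$-values. It is
made explicit in \cite[\S A.3]{LTY}, where four resulting identities are left as
numerical observations. Relations in degree six with forms of level $24$ had
been found empirically by Acres and Broadhurst \cite{AB}. For the classical
moments, the identities in degrees $5$, $6$ and $8$ are known; see \cite{Zhou}.

\subsection{Main results}
Let $k=2m-1$ be odd. We call $\chi$ \emph{admissible} if $\chi^j\neq1$ for all odd
$j$ with $1\leq j\leq k$. For $p>k$ and $\chi$ admissible, Proposition
\ref{prop:coh} provides a conjugacy class $\Theta_\chi$ in the compact group
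$\mathrm O(m)$ with
\[ \tm_k(p;\chi)=-\chi(-1)\,p^m\tr\Theta_\chi,\qquad
\det\Theta_\chi=\varepsilon_p:=\prod_{j=0}^{m-1}\Big(\frac{(-1)^j(2j+1)}p\Big). \]

\begin{thm}\label{thm:ST}
Let $k\geq5$ be odd and $\varepsilon=\pm1$. As $p\to\infty$ through the primes
with $\varepsilon_p=\varepsilon$, the classes $\Theta_\chi$, for $\chi$ admissible,
become equidistributed with respect to Haar measure on
$\{g\in\mathrm O(m)\mid\det g=\varepsilon\}$.
\end{thm}

\begin{thm}\label{thm:trdeg}
Let $k\geq5$ be odd, and let $\mathcal P$ be the field of meromorphic functions
of $\nu$ with period $2$. The meromorphic continuations of the functions
\[ \nu\longmapsto\int_0^\infty I_\nu(t)^iK_\nu(t)^{k-i}t^{2j}\,\de t,
\qquad 0\leq i,j<m, \]
generate a field of transcendence degree $m(m-1)/2$ over $\mathcal P(\nu)$.
\end{thm}

For $k=5$ the square in Evans's formula persists for general $\chi$, and its root
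is hypergeometric. Suppose $p\equiv1\bmod15$, let $\rho$ be a character of order
$15$, and set
\begin{gather*}
\Hyp(Y)=\sum_{x_1x_2x_3=Yy_1y_2y_3\neq0}
\rho\big(x_1^3x_2^5x_3^6y_1^3y_2^{-2}\big)\kappa_2(y_3)\,
\psi\Big(\sum x_i-\sum y_i\Big),\\
S(p;\chi)=\sum_{X\neq0,-1}\chi(X)\Hyp\Big(\frac{4X}{(1+X)^2}\Big).
\end{gather*}
Define $S(p^n;\chi)$ likewise, using traces and norms. We will see that
$S(p^n;\chi)=\sum_{i=1}^4\gamma_i^n$ when $\chi^{15}\neq1$, with
$|\gamma_1|=|\gamma_2|=p^3$ and $|\gamma_3|=|\gamma_4|=p^{5/2}$.

\begin{thm}\label{thm:five}
For every sufficiently large prime $p\equiv1\bmod15$ and every $\chi$ with
$\chi^{15}\neq1$,
\[ \tm_5(p;\chi)=\chi(-1)\big(p^3-p^{-3}|\gamma_1+\gamma_2|^2\big). \]
\end{thm}

Our last result concerns even degrees. Newforms are labelled as in \cite{LMFDB}.

\begin{thm}\label{thm:Deligne}
We have
\begin{gather*}
\int_0^\infty I_0K_0^3\,\de t=8L(f_{8.4.a.a},3),\\
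\int_0^\infty K_0^6\,\de t=108\pi^2L(f_{24.6.a.a},4),\qquad
\int_0^\infty I_0K_0^5\,\de t=144L(f_{24.6.a.a},5).
\end{gather*}
Deligne's conjecture, as formulated in \cite[\S A.3]{LTY}, holds for $\mathsf M_4$
and $\mathsf M_6$ at every critical integer.
\end{thm}

These are three of the four identities left open in \cite{LTY}. We do not prove
the fourth, which concerns $k=5$, nor Deligne's conjecture for any $k\geq7$. Nor
do we determine the distribution of $\tm_k(p;\kappa_2)$ as $p$ varies.

\medskip
In \S\ref{sec:coh} we place the moments in Katz's theory of Mellin transforms
\cite{Katz12}. The main work is to compute the resulting monodromy group. In
\S\ref{sec:diff} we identify it with the Galois group of the difference equation
that Bessel moments satisfy in the order $\nu$. The position of the finite
singularities forces every endomorphism of this equation to be polynomial in
$\nu$. At $\nu=\infty$ the Bessel equation reduces to the Airy equation, and this
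bounds the degrees so tightly that only scalars survive. Section
\ref{sec:periods}, which is independent of the rest, proves Theorem
\ref{thm:Deligne}.

\section{Cohomology for the moments}\label{sec:coh}

In \S\S\ref{sec:coh}--\ref{sec:diff} we fix $k=2m-1\geq5$, a prime $\ell$ and an
isomorphism $\Ql\simeq\CC$. We assume $p>k$ and $p\neq\ell$. Cohomology is taken
over an algebraic closure, and $F$ is the geometric Frobenius.

\subsection{\'Etale sheaves}
Let $\Kl_\chi$ be the sheaf on $\Gm$ with trace function $-\Kl(\chi;a)$. It is lisse
of rank two and pure of weight one, with determinant $\Ql(-1)$. It is tame at
$0$, with characters $\chi^{\pm1}$ \cite[4.1.1, 7.4.1]{Katz88}.

\begin{prop}\label{prop:coh}
Let $\chi$ be admissible. Then $\coH^i_\rc(\Gm,\Sym^k\Kl_\chi)=0$ for $i\neq1$.
The space $H_\chi=\coH^1_\rc(\Gm,\Sym^k\Kl_\chi)(m)$ is orthogonal of dimension
$m$ and pure of weight $0$, and $\det(\chi(-1)F\mid H_\chi)=\varepsilon_p$.
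\end{prop}

\begin{proof}
The pullback of $\Kl_\chi$ by $a=t^2$ is the Fourier transform of the direct image
of the Kummer sheaf $\sL_{\chi^2}$ under $y\mapsto y+y^{-1}$. The vanishing cycles
at $y=\pm1$ do not depend on $\chi$, since $\chi^2(\pm1)=1$. By stationary phase
\cite{Laumon}, the representation of the decomposition group at $\infty$ on
$\Kl_\chi$ is independent of $\chi$, and is induced from a tame twist of
$\sL_\psi(2t)$. As $k$ is odd and $p>k$, all slopes of $\Sym^k\Kl_\chi$ equal
$1/2$. At $0$ its characters are the $\chi^{\pm j}$, $j=1,3,\dots,k$, all
nontrivial. So there are no inertia invariants, and the Swan conductor is $m$.
The Grothendieck--Ogg--Shafarevich formula, Deligne's purity theorem and
Poincar\'e duality give everything except the determinant.

Now apply Laumon's product formula with the form $\de a/a$. The factor at $\infty$
does not depend on $\chi$. The factor at $0$ depends on $\chi$ only through the $m$
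products of Gauss sums $g(\chi^j)g(\chi^{-j})=\chi(-1)p$. Hence
$\det(\chi(-1)F)$ is independent of $\chi$. For $\chi=\kappa_2$ it equals
$\varepsilon_p$ by the determinant formula in \cite[\S2.1]{LTY}.
\end{proof}

We let $\Theta_\chi$ be the class in $\mathrm O(m)$ with the eigenvalues of
$\chi(-1)F$.

\subsection{Varying the character}\label{sec:Katz}
We recall some facts from \cite[Ch.~2--7, 28]{Katz12}. Perverse sheaves on $\Gm$,
modulo those of Euler characteristic zero, form a Tannakian category under
convolution. Let $\mathscr M$ be a perverse sheaf over $\FF_p$, pure of weight
$0$, with no constituent of Euler characteristic zero. If $\chi^{-1}$ does not
occur in its local monodromy at $0$ or $\infty$, then
$\coH^0_\rc(\Gm,-\otimes\sL_\chi)$ is a fibre functor on the category that
$\mathscr M$ generates, and its values are pure of weight $0$. If moreover
$\mathscr M$ does not contain the unit object geometrically, then
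\begin{equation}\label{eq:Weyl}
\frac1{p-1}\sum_\chi\tr\big(F\mid\coH^0_\rc(\Gm,\mathscr M\otimes\sL_\chi)\big)
=O(p^{-1/2}).
\end{equation}
The constant depends only on the generic rank and the Euler characteristic of
$\mathscr M$.

Let $T\subset\Gm^{2k}$ be the torus $x_1y_1=\dots=x_ky_k$ over $\ZZ[1/2\ell]$, and put
$g=\sum(x_i+y_i)$ and $X=-\prod x_i/y_i$. Let $\overline T$ be the quotient of $T$
by scalars, and $Z\subset\overline T$ the hypersurface $g=0$. As $k$ is odd,
$Z_\CC$ is smooth. Define
\[ \sN=\big(\mathbf RX_!\,\Ql|_Z\big)^{\mathrm{sign}}[k-1](m-1), \]
where the symmetric group permutes the pairs $(x_i,y_i)$.

\begin{prop}\label{prop:N}
For admissible $\chi$, the cohomology $\coH^*_\rc(\Gm,\sN\otimes\sL_\chi)$ is
$H_\chi$, placed in degree $0$, with Frobenius $\chi(-1)F$. Modulo objects of Euler
characteristic zero, $\sN_{\FF_p}$ is perverse and pure of weight $0$, and
$\sN_\CC$ is perverse and semisimple.
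\end{prop}

\begin{proof}
For the projection $\pi\colon T\to\overline T$ there is a distinguished triangle
\begin{equation}\label{eq:triangle}
\mathbf R\pi_!\sL_\psi(g)\longrightarrow\Ql|_Z(-1)[-2]\longrightarrow
\Ql|_{\overline T}\overset{+1}{\longrightarrow}.
\end{equation}
Since $k$ is odd, $-X$ is a primitive character of $\overline T$, so $\sL_\chi(X)$
has no cohomology on $\overline T$. The K\"unneth formula along the fibres of
$a=x_iy_i$ now gives the first assertion, which holds equally over every finite
extension of $\FF_p$. The Euler characteristic of a perverse sheaf is the
dimension of $\coH^0_\rc$ of almost all its twists, and this space has the same
weight as the sheaf when the latter is pure. This proves the assertion on
$\sN_{\FF_p}$.

Pure perverse sheaves are geometrically semisimple. Given finitely many
constructible complexes over a ring of $S$-integers, their perverse cohomology
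sheaves have the same subobjects, morphisms and Euler characteristics on the
complex fibre as on almost every geometric closed fibre \cite[\S6.1]{BBD}. This
proves the assertion on $\sN_\CC$.
\end{proof}

We refer to this last principle as \emph{specialization}. It applies to any fixed
convolution power, since convolution with compact supports commutes with base
change.

\section{The difference equation}\label{sec:diff}

\subsection{The Bessel module}
Let $\theta=t\,\de/\de t$. Let $\cB$ be the free $\CC(\nu)[t^{\pm2}]$-module with
basis $b,\theta b$, where $\theta^2b=(t^2+\nu^2)b$. Define $b_r\in t^r\cB$, which
stands for $K_{\nu+r}$, by
\[ b_0=b,\qquad tb_{\pm1}=\pm\nu b-\theta b,\qquad
b_{r+1}=b_{r-1}+2(\nu+r)t^{-1}b_r. \]
There are semilinear involutions, fixing $t$ and commuting with $\theta$,
\[ \iota_0\colon\nu\mapsto-\nu,\ b_r\mapsto b_{-r},\qquad
\iota_1\colon\nu\mapsto2-\nu,\ b_r\mapsto b_{-2-r}. \]
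Their product $\sigma=\iota_0\iota_1$ sends $\nu$ to $\nu+2$ and $b_r$ to $b_{r+2}$.
It fixes $b\wedge\theta b$. Put
\[ \cC=t\Sym^k\cB,\qquad H=\cC/\theta\cC. \]
Then $H$ is a difference module over $\CC(\nu)$; its elements are to be integrated
against $\de t/t$. The monomials $[n,j]=t^nb_0^{k-j}b_{-1}^j$ with $n-j$ odd form a
basis of $\cC$, and
\begin{equation}\label{eq:theta}
\begin{gathered}
\theta[n,j]=d(n,j)[n,j]-(k-j)[n+1,j+1]-j[n+1,j-1],\\
d(n,j)=n-j-(k-2j)\nu.
\end{gathered}
\end{equation}
The part of $\theta$ that raises $n$ is given by a matrix with eigenvalues
$\pm1,\pm3,\dots,\pm k$. So $\theta$ stays injective when $\nu$ is given any
numerical value.

\begin{lem}\label{lem:linear}
Let $R$ be a $\CC$-algebra and $u\in R$ a non-zero-divisor. The derivation
$x\mapsto y$, $y\mapsto ux$ is injective on $\Sym^k(Rx\oplus Ry)$, with cokernel
$(R/u^m)x^k$.
\end{lem}

\begin{proof}
It sends $e_j=x^{k-j}y^j$ to $(k-j)e_{j+1}+jue_{j-1}$. The relations with $j<k$ kill
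every $e_{2i+1}$ and make $e_{2i}$ a nonzero constant multiple of $u^ie_0$. The
last relation becomes $u^me_0=0$. The determinant is a nonzero constant times $u^m$.
\end{proof}

Let $\cC_0$ be the $\CC[\nu]$-span of the $[n,j]$ with $n>j$, and
$L=\cC_0/\theta\cC_0$. Since no $d(n,j)$ vanishes identically,
$L\otimes\CC(\nu)=H$. Filter $\cC_0$ by giving $t$ and $\theta b$ degree one, and
apply Lemma \ref{lem:linear} with $u=t^2$. We find that $L$ is free over
$\CC[\nu]$, with basis
\[ \omega_i=t(t^2+\nu^2)^ib^k,\qquad0\leq i<m. \]

\begin{prop}\label{prop:Mellin}
The Galois group $G$ of the difference module $(H,-\sigma)$ is the Tannakian group
of $\sN_\CC$. It is a reductive subgroup of $\mathrm O_m$.
\end{prop}

\begin{proof}
The Mellin transform is a tensor equivalence from holonomic $\mathscr D$-modules on
$\Gm$, modulo those of Euler characteristic zero, to difference modules over
$\CC(s)$ \cite{LS}. It takes the Verdier dual of $\sN_\CC$ to the sign part of
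$\coH^{k-1}_{\mathrm{dR}}(Z,X^s)$. By the de Rham analogue of \eqref{eq:triangle},
this is the sign part of $\coH^{k+1}_{\mathrm{dR}}(T,X^se^{-g})$. Integrating
$(x/y)^se^{-x-y}$ over $xy=t^2/4$ gives the Bessel connection of order $2s$, which is
$t\cB$ for $\nu=2s-1$. So the K\"unneth formula identifies the transform with $H$,
and $X$ acts as $-\sigma$. By Proposition \ref{prop:N}, $G$ is reductive.

By \eqref{eq:theta}, $\theta$ is bijective on the formal completions of $\cC$ at $0$
and $\infty$. Hence $H$ is also the cohomology with compact support, and Poincar\'e
duality gives it a perfect symmetric pairing (cf.\ \cite{FSY2}). The pairing is
compatible with $\sigma$, because $\sigma$ fixes $b\wedge\theta b$.
\end{proof}

\subsection{Local structures}
We begin with the finite singularities.

\begin{lem}\label{lem:finite}
\begin{enumerate}
\item A linear endomorphism of $H$ that commutes with some $\sigma^N$, $N\geq1$,
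preserves $L$.
\item $G$ has a cocharacter with weights $(1,0,\dots,0,-1)$ on $H$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\cC_1$ be the $\CC[\nu]$-span of the $[n,j]$ with $n>k-j$. It is $t^2$ times the
$k$-th symmetric power of $\CC[\nu,t^2]b_{-1}\oplus\CC[\nu,t^2]tb_0$, so it is stable
under $\theta$ and $\iota_1$. The cokernels $L_\cap,L,L',L_+$ of $\theta$ on
$\cC_0\cap\cC_1$, $\cC_0$, $\cC_1$, $\cC_0+\cC_1$ are torsion-free, because $\theta$
is injective for each value of $\nu$. On $(\cC_0+\cC_1)/(\cC_0\cap\cC_1)$ the map
$\theta$ is triangular, with diagonal entries $d(n,j)$ for
\[ j<n\leq k-j\qquad\text{or}\qquad k-j<n<j. \]
So the four cokernels are lattices in $H$, and
$L_+/L_\cap=L/L_\cap\oplus L'/L_\cap$. The zeros $(n-j)/(k-2j)$ of these entries lie in
$(0,1]$. Thus $L=L'$ away from $(0,1]$. Applying $\iota_1$, we get
$\sigma^{-1}L=L'$ away from $[1,2)$.

Fix $\nu_0\in\CC$. For any lattice $\Lambda$ in any difference module, the
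localizations of $\sigma^r\Lambda$ at $\nu_0$ stabilize as $r\to\pm\infty$. The two
limits do not depend on $\Lambda$. They are compatible with tensor products, and are
preserved by endomorphisms commuting with a power of $\sigma$. The set $\nu_0+2\ZZ$
meets $(0,2)$ at most once, so the sequence $(\sigma^rL)_{\nu_0}$ changes at most
once. Hence $L_{\nu_0}$ is one of the two limits, which proves (1).

For $\nu_0=1/k$ the two limits are $L_{\nu_0}$ and $L'_{\nu_0}$. Only the entries
$d(1,0)$ and $d(k-1,k)$ vanish there. So these two lattices are distinct, and each
contains $(L_\cap)_{\nu_0}$ with colength one. Their relative position is
$(1,0,\dots,0,-1)$. On the category generated by $(H,-\sigma)$, the two limits are
fibre functors over $\CC[[\nu-\nu_0]]$ with the same generic fibre. They therefore
differ by an element of $G(\CC((\nu-\nu_0)))$, whose Cartan decomposition gives (2).
\end{proof}

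We turn to $\nu=\infty$, working at the turning point $t^2=-\nu^2$. Put
\[ \hbar=1/\nu,\qquad z=\hbar t,\qquad u=1+z^2,\qquad b'=\hbar\theta b. \]
Let $A=\CC[[u,\hbar]]$, and regard $z=z_0(1-u)^{1/2}$ as a unit of $A$, where
$z_0^2=-1$. Set $\widehat\cB=Ab\oplus Ab'$, and let $\widehat L$ be the cokernel of
$\hbar\theta$ on $\Sym^k\widehat\cB$. Modulo $\hbar$, the operator $\hbar\theta$ is
the derivation of Lemma \ref{lem:linear}. Hence $\widehat L$ is free over
$\CC[[\hbar]]$, with basis
\[ \epsilon_i=zu^ib^k=\hbar^{2i+1}\omega_i,\qquad0\leq i<m, \]
and $\widehat L[1/\hbar]=H\otimes\CC((\hbar))$. Define the \emph{weight} of
$\sum a_i(\hbar)\epsilon_i$ to be $\min_i(3\ord_\hbar a_i+2i)$. Finally put
\[ \varphi=\Big(\sum_{n\geq0}\frac{3u^n}{2n+3}\Big)^{1/6}
=\Big(1+\frac35u+\frac37u^2+\cdots\Big)^{1/6},\qquad
\lambda=(1+2\hbar)^{-2/3}. \]

\begin{lem}\label{lem:infty}
There are a basis $\eta_0,\dots,\eta_{m-1}$ of $\widehat L$ and a series
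$\gamma\in-1+\hbar\CC[[\hbar]]$ such that
\begin{enumerate}
\item $\eta_i-\epsilon_i$ has weight greater than $2i$;
\item $\eta_i\equiv\varphi^{4i-k-2}(1-u)^{-1/2}\cdot zu^ib^k$ modulo $\hbar$;
\item $\sigma\eta_i=\gamma\lambda^i\eta_i$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\zeta=u\varphi^4$ and $\partial=\de/\de\zeta$. Then
$\zeta^{1/2}\de\zeta=u^{1/2}\de u/(1-u)$, so $\theta\zeta=-2\varphi^{-2}$. The Liouville
transform $w_0=\varphi^{-1}b$ satisfies
$4\hbar^2\partial^2w_0=(\zeta+\hbar^2\Psi)w_0$ with $\Psi\in\CC[[\zeta]]$. The formal
part of Olver's turning point expansion \cite[Ch.~11, \S7]{Olver} gives
$a_0\in1+\hbar^2A$ and $a_1\in A$ such that $w=a_0w_0+\hbar^2a_1\partial w_0$ satisfies
the Airy equation
\begin{equation}\label{eq:Airy}
4\hbar^2\partial^2w=\zeta w.
\end{equation}
The elements $w,\hbar\partial w$ form a basis of $\widehat\cB$. Set
$\eta_i=-\frac12z_0\zeta^iw^k\,\theta\zeta$. This satisfies (2), so the $\eta_i$ form
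a basis.

Give $w,\hbar\partial w,\zeta,\hbar$ the degrees $0,1,2,3$. Then $\hbar\partial$ is
homogeneous of degree one, and multiplication by $\theta\zeta$ identifies its cokernel
with $\widehat L$. So $\widehat L$ is a completed graded module, in which
$\hbar^r\eta_i$ has degree $3r+2i$. The term of lowest degree in $\epsilon_i$ is
$\eta_i$. Hence the weight of an element is its lowest degree, and (1) holds.

The map $\sigma$ extends continuously to $A$ and $\widehat\cB$, with
\[ \sigma\hbar=\lambda^{3/2}\hbar,\qquad\sigma z=\lambda^{3/2}z,\qquad
\sigma b=b+2(1+\hbar)z^{-2}(b-b'). \]
Write $\sigma\zeta=\lambda\zeta_1$ with $\zeta_1=\zeta+\hbar r$ and $r\in A$. Then
$\sigma w$ satisfies \eqref{eq:Airy} in the variable $\zeta_1$. So does $\mathcal Tw$,
where $\mathcal T=\sum_nr^n(\hbar\partial)^n/n!$ is the Taylor operator, which converges
for reasons of degree. The two therefore differ by a horizontal automorphism of
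$\widehat\cB$. If $w\mapsto\alpha w+\beta\partial w$ is horizontal, then
\[ \hbar^2\partial^3\beta=\zeta\partial\beta+\beta/2,\qquad
2\partial\alpha+\partial^2\beta=0. \]
The lowest power of $\hbar$ in the first equation shows that $\beta=0$. Hence
$\sigma w=c\,\mathcal Tw$ with $c\in\CC[[\hbar]]$. In degree zero $\sigma b=-b$, so
$c(0)=-1$. For $f\in\Sym^k\widehat\cB$ we have
\[ \mathcal T(f)\,\partial\zeta_1-f
=\hbar\partial\sum_{n\geq0}\frac{r^{n+1}}{(n+1)!}(\hbar\partial)^nf. \]
Taking $f=\zeta^iw^k$ gives (3), with $\gamma=c^k\lambda$.
\end{proof}

\subsection{The monodromy group}

\begin{thm}\label{thm:group}
For every odd $k\geq5$ we have $G=\SO_m$.
\end{thm}

\begin{proof}
Let $e$ be an endomorphism of $H$ commuting with some $\sigma^N$. By Lemma
\ref{lem:infty}(3),
\begin{equation}\label{eq:eeta}
e\eta_i=\sum_{j\equiv i\bmod3}c_{ij}\hbar^{2(i-j)/3}\eta_j,\qquad c_{ij}\in\CC.
\end{equation}
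So $e$ does not lower weights. By Lemma \ref{lem:finite}(1),
\[ e\epsilon_i=\sum_jP_{ij}(\nu)\hbar^{2(i-j)}\epsilon_j,\qquad P_{ij}\in\CC[\nu]. \]
Comparing weights gives $3\deg P_{ij}\leq4(i-j)$. Thus $P_{ij}=0$ for $j>i$, each
$P_{ii}$ is a constant $e_i$, and the terms with $j<i$ are divisible by $\hbar$. So
$e$ preserves $\widehat L$, and $e\epsilon_i\equiv e_i\epsilon_i$ modulo $\hbar$.
It follows that $c_{ij}=0$ for $j>i$ in \eqref{eq:eeta}, so each $\eta_i$ is also an
eigenvector modulo $\hbar$.

By Lemma \ref{lem:infty}(2), we therefore have $e_{i+n}=e_i$ whenever $i+n<m$ and
$u^n$ occurs in
\[ \varphi^{4i-k-2}(1-u)^{-1/2}=1+\frac{4i+3-k}{10}\,u+\cdots. \]
This gives $e_{i+1}=e_i$ unless $m$ is even and $i=m/2-1$. In that case the series is
$1+\frac3{70}u^2+\cdots$, and $i+2<m$ because $m\geq4$; so $e_i=e_{i+2}=e_{i+1}$. All the
$e_i$ are equal, and $e$ is the sum of a scalar and a nilpotent.

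A difference module over $\CC(\nu)$ with finite Galois group is trivial for a power
of $\sigma$ \cite[Ch.~1]{vdPS}. So the commutant of $G^0$ consists of endomorphisms
of the kind just studied. It is a semisimple algebra, since $G$ is reductive, and
hence equals $\CC$. Thus $G^0$ is an irreducible subgroup of $\SO_m$, and in
particular it is semisimple. By a theorem of Kostant \cite[Thm.~1.2]{Katz90}, an
irreducible semisimple Lie algebra containing $\mathrm{diag}(1,0,\dots,0,-1)$ is
$\mathfrak{sl}$, $\mathfrak{so}$ or $\mathfrak{sp}$. Lemma \ref{lem:finite}(2) now gives
$G^0=\SO_m$.

The determinant of $(H,-\sigma)$ has trivial square. If $\sigma f/f$ is a square in
$\CC(\nu)$ then so is $f$, so the determinant has a generator with multiplier $\pm1$.
This sign can be read at $\nu=\infty$, where it is $+1$ by Lemma \ref{lem:infty}(3).
Hence $G=\SO_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ST}]
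By Theorem \ref{thm:group} and specialization, for large $p$ the geometric Tannakian
group of $\sN_{\FF_p}$ is an irreducible subgroup of $\SO_m$. In any fixed tensor
power it has the same invariants as $\SO_m$, once $p$ is large enough. The generic
ranks of the sheaves involved are bounded independently of $p$, and so is the number
of characters that we have to discard.

Frobenius multiplies the invariant quadratic form by a scalar $c$. The eigenvalues
of $\Theta_\chi$ are stable under inversion, hence under multiplication by $c$. If
$c\neq1$ the traces vanish. This is impossible for large $p$, because
$|\tr\Theta_\chi|^2$ has mean $1+O(p^{-1/2})$ by \eqref{eq:Weyl} and irreducibility.
So the arithmetic group lies in $\mathrm O_m$.

An irreducible representation $\Lambda\neq1,\det$ of $\mathrm O_m$ has no
$\SO_m$-invariants. By \eqref{eq:Weyl}, the mean of $\tr\Lambda(\Theta_\chi)$ is
$O_\Lambda(p^{-1/2})$. As $\det\Theta_\chi=\varepsilon$, Weyl's criterion concludes.
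\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trdeg}]
The assignments $b_r\mapsto K_{\nu+r}$ and $b_r\mapsto(-1)^rI_{\nu+r}$ commute with
$\theta$ and $\sigma$. Apply the second to $i<m$ factors and the first to the others,
symmetrize, and integrate against $\de t/t$. The integral converges at $\infty$, and at
$0$ we define it by analytic continuation in the exponent of $t$. This gives $m$
meromorphic solutions of $H$. They are independent, since their determinant at $\nu=0$
is the nonzero product evaluated in \cite{Chuang}.

So our functions form a fundamental matrix. Its Zariski closure over $\mathcal P(\nu)$
is stable under the difference equation. The minimal such subvarieties are torsors
under the Galois group \cite[Ch.~1]{vdPS}, whose dimension is unchanged by extending
the constants. Thus the transcendence degree is at least $\dim\SO_m$. It is at most
$\dim\SO_m$, because the Gram matrix of the solutions has entries in $\mathcal P$.
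\end{proof}

\subsection{The case $k=5$}
We first write $H$ explicitly as an adjoint module. Put
\[ P(\nu)=(1+3\nu)(1+5\nu)(3+5\nu). \]
Let $V$ be the difference module of rank two generated by an element $v$ with
\begin{equation}\label{eq:Wilson}
P(\nu)(v+\sigma v)-P(-\nu)(v+\sigma^{-1}v)+32\nu v=0.
\end{equation}
Up to the sign of $\sigma$, this is a case of the difference equation attached to
Wilson's balanced ${}_4F_3(1)$ series \cite{Wilson}.

\begin{prop}\label{prop:Clausen}
For $k=5$ we have $(H,-\sigma)\simeq\Sym^2V\otimes(\det V)^{-1}$.
\end{prop}

\begin{proof}
Put $\mathsf a=[1,0]$, $\mathsf b=[3,2]$ and $\mathsf c=[2,5]$. The relations
\eqref{eq:theta} give
\begin{align*}
[3,0]&=\tfrac15(1-3\nu)(1-5\nu)\mathsf a-4\mathsf b,\qquad
[3,4]=\tfrac15(5\nu-3)\mathsf c,\\
[5,0]&=\big(5\nu+\tfrac{37}{15}\big)\big(\tfrac35-\nu\big)[3,0]
-\big(4\nu-\tfrac4{15}\big)(1-\nu)\mathsf b-\tfrac8{75}P(-\nu)\mathsf c,\\
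[4,5]&=\tfrac8{75}P(-\nu)\mathsf a+\big(12\nu-\tfrac{116}{15}\big)\mathsf b
+\tfrac15(1-3\nu)(3-5\nu)\mathsf c.
\end{align*}
The $[3,j]$ span $H$, so $\mathsf a,\mathsf b,\mathsf c$ form a basis. With $\mu=1-\nu$ we
have
\[ \iota_1\mathsf b=[3,2]+6\mu[2,3]+12\mu^2[1,4]+8\mu^3[0,5], \]
which \eqref{eq:theta} reduces to $-\mathsf b-\frac8{15}\mathsf c$. Since $\iota_0$ fixes
each $[n,0]$ and $\iota_1$ fixes each $[n,5]$, we obtain
\begin{align*}
\iota_0\mathsf a&=\mathsf a,&\iota_0\mathsf b&=\mathsf b+\tfrac45\nu\mathsf a,&
P(\nu)\iota_0\mathsf c&=P(-\nu)\mathsf c+120\nu\mathsf b+48\nu^2\mathsf a,\\
\iota_1\mathsf c&=\mathsf c,&\iota_1\mathsf b&=-\mathsf b-\tfrac8{15}\mathsf c,&
P(\nu-2)\iota_1\mathsf a&=P(-\nu)\mathsf a+80\mathsf b+\tfrac{64}3\mathsf c.
\end{align*}
In $V$ put $v'=P(-\nu)(v+\sigma^{-1}v)$ and $\delta=v\wedge v'$. By \eqref{eq:Wilson},
$\sigma=\iota_0\iota_1$ on $V$, where the semilinear map $\iota_1$ exchanges $v$ and
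$\sigma^{-1}v$, while $\iota_0v=v$ and $\iota_0v'=v'-32\nu v$. We have
$\iota_0\delta=\delta$ and $P(-\nu)\iota_1\delta=-P(\nu-2)\delta$. The six formulas above
say precisely that the map
\[ v^2/\delta\mapsto\mathsf a,\qquad vv'/\delta\mapsto-40\mathsf b,\qquad
v'^2/\delta\mapsto\tfrac{64}3P(-\nu)\mathsf c \]
commutes with $\iota_0$ and anticommutes with $\iota_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:five}]
Let $\sH$ be the hypergeometric sheaf with trace function $-\Hyp$
\cite[Ch.~8]{Katz90}. It is geometrically irreducible, tame, of rank $3$ and of weight
$5$. Its characters are $\rho^3,\rho^5,\rho^6$ at $0$ and $\rho^{-3},\rho^2,\kappa_2$ at
$\infty$, and its monodromy at $1$ is a reflection of order two. Pull it back by
$Y=4X/(1+X)^2$, and let $\sW$ be the middle extension to $\Gm$. It is irreducible, as
its rank is odd. It is lisse at $X=1$, and its stalk at $X=-1$ has dimension one. So
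$\sW[1]$ has Euler characteristic $2$, and $\sW$ differs from the sheaf summed in
$S(p;\chi)$ by one line of weight $5$ at each of $X=\pm1$. This gives the stated shape
of $S(p^n;\chi)$, with $\gamma_1,\gamma_2$ the eigenvalues of $F$ on
$\coH^1_\rc(\Gm,\sW\otimes\sL_\chi)$.

Geometrically $\sH$ is a convolution of Kummer sheaves, so $\sW$ comes by reduction
from characteristic zero. We claim that its Mellin transform there is $V$ or its dual.
Put
\[ R(x)=P(2x)/600=\big(x+\tfrac16\big)\big(x+\tfrac1{10}\big)\big(x+\tfrac3{10}\big). \]
For the kernel $X^{\nu/2}$, equation \eqref{eq:Wilson} is the Mellin transform of the
operator
\[ \mathcal D=R(-\theta_X)(1+X)-R(\theta_X)(1+X^{-1})-\tfrac8{75}\theta_X,
\qquad\theta_X=X\,\de/\de X. \]
For every exponent $r$ one has
\[ \mathcal DY^r=4\,\frac{X-1}{X+1}\Big(R(r-1)Y^{r-1}
-r\big(r-\tfrac{19}{30}\big)\big(r-\tfrac3{10}\big)Y^r\Big), \]
as can be checked on the Mellin transform $4^r\Gamma(r+\nu/2)\Gamma(r-\nu/2)/\Gamma(2r)$
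of $Y^r$. So $\mathcal D$ is the pullback of the hypergeometric equation whose solutions
behave like $Y^{7/10},Y^{5/6},Y^{9/10}$ at $0$ and like $Y^{3/10},Y^{19/30},1$ at $\infty$.
The kernel in Proposition \ref{prop:Mellin} is $X^s=X^{1/2}X^{\nu/2}$, and
$X^{1/2}/Y^{1/2}$ is rational. Passing to that kernel lowers all these exponents by
$1/2$, giving $\frac3{15},\frac5{15},\frac6{15}$ and $-\frac3{15},\frac2{15},-\frac12$.
These are the exponents of $\sH$. Since $V$ has rank two, any further constituents have
Euler characteristic zero. As $\sW$ is invariant under $X\mapsto1/X$, its Verdier and
Tannakian duals agree, and the claim follows.

By Proposition \ref{prop:Clausen} and specialization, for large $p$ the object
$\sN_{\FF_p}$ is geometrically isomorphic to the adjoint $\Sym^2\otimes\det^{-1}$ of
$\sW[1]$. Both are irreducible, so they differ by a constant twist $c^{\deg}$. Both
are orthogonal, so $c^2=1$, and their determinants give
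$c^3=\varepsilon_p=\big(\frac{-15}p\big)=1$. Thus $c=1$.

Now let $\chi^{15}\neq1$. Simple perverse sheaves of Euler characteristic zero are
constant twists of shifted Kummer sheaves. So the cohomologies of the two objects,
twisted by $\chi$, differ by a virtual Frobenius module of the form $E-E(-1)$. Both
cohomologies are pure of weight $0$, which forces $E=0$. Therefore
$\tr\Theta_\chi=1+\gamma_1/\gamma_2+\gamma_2/\gamma_1=p^{-6}|\gamma_1+\gamma_2|^2-1$.
\end{proof}

\section{Periods}\label{sec:periods}

We prove Theorem \ref{thm:Deligne}. The strategy is the one Zhou \cite{Zhou} used for
the classical moments: apply Parseval's formula, then parametrize the transforms by
modular forms. Here the cosine transform
$\mathrm C[f](x)=\int_0^\infty f(t)\cos(xt)\,\de t$ replaces the Hankel transform, and
\begin{equation}\label{eq:Parseval}
\int_0^\infty f_1f_2\,\de t=\frac1\pi\int_{-\infty}^\infty\mathrm C[f_1]\,\mathrm C[f_2]\,\de x.
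\end{equation}

\subsection{The case $k=6$}
Write $q=e^{2\pi i\tau}$ and set
\begin{gather*}
E=\eta(\tau)\eta(2\tau)\eta(3\tau)\eta(6\tau),\qquad
h=\Big(\frac{\eta(\tau)\eta(2\tau)}{\eta(3\tau)\eta(6\tau)}\Big)^2,\\
W=h+9/h=q^{-1/2}(1+7q+15q^2+71q^3+\cdots).
\end{gather*}
The group $\Gamma_0(6)^+$ generated by $\Gamma_0(6)$ and its Atkin--Lehner involutions
has one cusp. It acts on $E$ and $W$ by characters, and $W^2$ is a Hauptmodul for it.
The modular parametrization of the Green function of the cubic lattice
\cite{Joyce,CTYZ} states that, near $i\infty$,
\begin{equation}\label{eq:Green}
\sum_{n\geq0}\binom{2n}n\sum_{j=0}^n\binom nj^2\binom{2j}j\,W^{-2n-1}=E.
\end{equation}
For large real $W$ the left-hand side is $\frac12\int_0^\infty I_0(t)^3e^{-Wt/2}\,\de t$.

\begin{lem}\label{lem:newform}
The form $\Phi=-\frac1{\pi i}E^2\,\de W/\de\tau$ equals $f_{24.6.a.a}(\tau/2)$.
\end{lem}

\begin{proof}
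By the usual criterion for eta quotients, $E(2\tau)^2$ and $h(2\tau)$ have level $24$.
Hence
\[ \Phi(2\tau)=q-9q^3-34q^5-240q^7+\cdots \]
lies in $S_6(\Gamma_0(24))$. Any cusp form of weight $6$ on $\Gamma_0(6)^+$ with the
character of $\Phi$ is $r(W^2)\Phi$ with $r$ rational. Holomorphy of $r(W^2)\,\de W$
makes $r$ a polynomial, and vanishing at the cusp makes it constant. After the change
$\tau\mapsto2\tau$, the group $\Gamma_0(6)^+$ becomes the normalizer of $\Gamma_0(24)$.
This is generated over $\Gamma_0(24)$ by $\tau\mapsto\tau+\frac12$ and the Atkin--Lehner
involutions, so it commutes with $T_p$ for $p\geq5$. Therefore $\Phi(2\tau)$ is an
eigenform for these $T_p$. The only newform of weight $6$ and level dividing $24$ with
$a_5=-34$ is $f_{24.6.a.a}$ \cite{LMFDB}.
\end{proof}

On the line $\tau=\frac12+iy$ we have $E=i|E|$ and $W=-2ix$, where
$x=\frac12(|h|-9/|h|)$. The involution $y\mapsto1/(12y)$ sends $|h|$ to $9/|h|$ and
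multiplies $|E|$ by $12y^2$. So $x$ runs from $-\infty$ to $\infty$ as $y$ runs from
$0$ to $\infty$.

\begin{lem}\label{lem:cosine}
On this line, $\mathrm C[I_0K_0^2](x)=2\pi^2y|E|$ and
$\mathrm C[K_0^3](x)=\pi^3\big(3y^2+\frac14\big)|E|$.
\end{lem}

\begin{proof}
Cubic forms in $I_0,K_0$ are killed by $\theta^4-t^2(10\theta^2+20\theta+12)+9t^4$. So
both transforms are killed by
\[ (\theta_x+1)^4+\partial_x^2(10\theta_x^2+2)+9\partial_x^4, \]
which has no finite real singularity. By \eqref{eq:Green} this operator kills $E$, hence
also $\tau E$ and $\tau^2E$, which lie in the span of the analytic continuations of $E$.
Its indicial polynomial at infinity is $(\theta_x+1)^4$, so a solution that is $o(1/x)$
vanishes. Now $K_0(t)=-\log(t/2)+\Gamma'(1)+O(t^2\log t)$ at $t=0$. The standard
asymptotics of Fourier integrals give
\[ x\,\mathrm C[I_0K_0^2]=\pi\log2x+o(1),\qquad
x\,\mathrm C[K_0^3]=\tfrac{3\pi}2\log^22x+\tfrac{\pi^3}8+o(1). \]
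These match the stated formulas, since $2x|E|=1+O(x^{-2})$ and
$\pi y=\log2x+O(x^{-2})$.
\end{proof}

Write $f=f_{24.6.a.a}$, and define the real numbers
\[ M_j=\int_0^\infty\Phi(iy)y^j\,\de y=\frac{j!\,L(f,j+1)}{\pi^{j+1}},\qquad
N_j=-i\int_0^\infty\Phi\big(\tfrac12+iy\big)y^j\,\de y. \]
The involutions $y\mapsto1/(6y)$ and $y\mapsto1/(12y)$ of the two lines give
\begin{equation}\label{eq:sym}
M_0=-36M_4,\quad M_1=-6M_3,\quad M_2=0,\qquad N_0=144N_4,\quad N_1=12N_3.
\end{equation}
Since $|E|^2\,\de x=-\frac{\pi i}2\Phi\,\de y$, Lemma \ref{lem:cosine} and
\eqref{eq:Parseval} yield
\begin{equation}\label{eq:N}
\int_0^\infty I_0K_0^5\,\de t=6\pi^5N_3,\qquad
\int_0^\infty K_0^6\,\de t=\pi^6\big(9N_4+\tfrac34N_2\big).
\end{equation}

It remains to compare the two lines. The Atkin--Lehner involution
$\tau\mapsto(2\tau-1)/(6\tau-2)$ exchanges $0$ and $\frac12$. It fixes $h$, and fixes
$E^2$ in weight $4$; the signs can be read at its fixed point. In weight $-2$ it negates
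$3\tau-1$ and $\tau(2\tau-1)$. If $Q$ is a product of two of these polynomials, then
$\Phi Q\,\de\tau$ is invariant, so its integral from $0$ to $\frac12$ vanishes. That is,
\[ \int_0^{i\infty}\Phi Q\,\de\tau=\int_{1/2}^{i\infty}\Phi Q\,\de\tau. \]
Take $Q=(3\tau-1)^2$ and $Q=\tau(2\tau-1)(3\tau-1)$, and separate real and imaginary parts:
\[ M_0-9M_2=-3N_1,\qquad-6M_1=\tfrac14N_0-9N_2,\qquad M_1-6M_3=-4N_2. \]
With \eqref{eq:sym}, this gives $N_3=M_4$, $N_2=3M_3$ and $N_4=\frac74M_3$. The integrals
\eqref{eq:N} are therefore $6\pi^5M_4=144L(f,5)$ and $18\pi^6M_3=108\pi^2L(f,4)$.

\subsection{The case $k=4$}
Here the transforms are complete elliptic integrals \cite{BBBG}, and the resulting
integral is of the type studied in \cite{RWZ}. With modulus $\kappa=2/\sqrt{x^2+4}$ we
have $\mathrm C[I_0K_0]=\frac12\kappa\mathbf K$ and
$\mathrm C[K_0^2]=\frac\pi2\kappa\mathbf K'$. Substituting $y=\mathbf K'/\mathbf K$ in
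\eqref{eq:Parseval}, we get
\[ \int_0^\infty I_0K_0^3\,\de t
=\int_0^1\frac{\mathbf K\mathbf K'\,\de\kappa}{\sqrt{1-\kappa^2}}
=\frac{\pi^3}8\int_0^\infty(\vartheta_2^2\vartheta_3^4\vartheta_4^2)(iy)\,y\,\de y, \]
where the $\vartheta_j$ are Jacobi's theta constants. Now let
$\Phi=\frac14\vartheta_2^2\vartheta_3^2\vartheta_4^4=f_{8.4.a.a}(\tau/4)$ and
$M_j=\int_0^\infty\Phi(iy)y^j\,\de y$. Our integral is $\frac12\pi^3N$, where
$N=-i\int_0^\infty\Phi(1+iy)y\,\de y$. We have $\Phi(\tau+2)=-\Phi(\tau)$ and
$\Phi(-2/\tau)=\frac14\tau^4\Phi(\tau)$. Hence $M_0=\frac12M_2$, and the substitution
$\tau\mapsto2/(2-\tau)$ on the path from $0$ to $1$ gives
\[ \int_1^{i\infty}(\tau-1)\Phi\,\de\tau
=\int_0^{i\infty}\big(\tfrac12\tau^2-1\big)\Phi\,\de\tau. \]
So $N=\frac12M_2+M_0=M_2=16\pi^{-3}L(f_{8.4.a.a},3)$, which is the first identity.

\subsection{Deligne's conjecture}
For $k=4,6$ we have $L(\mathsf M_k,s)=L(f,s-1)$, with $f$ the corresponding newform
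\cite{LTY}. The three identities give the conjecture at $s=4$ for $k=4$, and at $s=5,6$
for $k=6$. The functional equations then give
\begin{gather*}
L(\mathsf M_4,2)=\frac1{2\pi^2}\int_0^\infty I_0K_0^3\,\de t,\\
L(\mathsf M_6,2)=-\frac6{\pi^4}\int_0^\infty I_0K_0^5\,\de t,\qquad
L(\mathsf M_6,3)=-\frac1{3\pi^4}\int_0^\infty K_0^6\,\de t,
\end{gather*}
as predicted by \cite[Table~1]{LTY}. The two central values are treated in
\cite[\S A.3]{LTY}. This completes the proof of Theorem \ref{thm:Deligne}.\qed

\end{document}
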